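# One cutoff inequality for the space $\mathcal S_\omega$, and the exact range of the Wigner regularity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boiti, Jornet and Oliaro stated two principal theorems on Björck's space $\mathcal S_\omega$: a characterization by six systems of seminorms, and the invariance of global regularity under Wigner type transforms. We derive the first in full from one weight-free inequality, proved with a cutoff function and Fourier inversion. The second is false in its stated generality. We show that it holds for a weight $\omega$ if and only if $\omega(t^2)=O(\omega(t))$, and give a short proof in that range, which includes the Schwartz space. We also prove a restricted version for every weight.

## 1. Statements and earlier work

Write $D=-i\partial$, $\hat u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$ and $\langle x\rangle=\max(1,|x|)$. A *weight* is a continuous nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ such that

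- (α) $\omega(2t)\le L(1+\omega(t))$ for some $L$;
- (β) $\omega(t)=o(t)$ as $t\to\infty$;
- (γ) $\omega(t)\ge a+b\log(1+t)$ for some $a\in\mathbb R$, $b>0$;
- (δ) $\varphi(s)=\omega(e^s)$ is convex.

In [BJO], (β) is replaced by $\int_1^\infty\omega(t)t^{-2}dt<\infty$. That condition is stronger, since $\omega(t)/t\le\int_t^\infty\omega(s)s^{-2}ds$. All references to statements in [BJO] are to the arXiv version of July 2016.

Put $\omega(x)=\omega(|x|)$ for $x\in\mathbb R^n$, and let $\varphi^*(r)=\sup_{s\ge0}(rs-\varphi(s))$. For $\lambda>0$ and $k\in\mathbb N_0$, set
$$
W_\lambda(k)=e^{\lambda\varphi^*(k/\lambda)}=\sup_{t\ge1}t^ke^{-\lambda\omega(t)},
\qquad
p_\lambda(u)=\sup_x e^{\lambda\omega(x)}\big(|u(x)|+|\hat u(x)|\big).
$$
The value $W_\lambda(k)=\infty$ is allowed, and a bound containing it is void. By (γ), $W_\lambda(k)<\infty$ when $\lambda\ge k/b$.

### The characterization theorem

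**Theorem A.** *Let $\omega$ be a weight and $u\in\mathcal S(\mathbb R^n)$. The following conditions are equivalent. Each is required for all $\lambda,\mu>0$ and all multi-indices $\alpha,\beta$, with constants depending only on $u$, $\omega$ and the indicated parameters.*

1. *$e^{\lambda\omega}D^\alpha u$ and $e^{\lambda\omega}D^\alpha\hat u$ are bounded.*
2. *$e^{\lambda\omega}x^\alpha u$ and $e^{\lambda\omega}\xi^\alpha\hat u$ are bounded.*
3. $p_\lambda(u)<\infty$.
4. $\|x^\beta D^\alpha u\|_\infty\le C_{\beta,\lambda}W_\lambda(|\alpha|)$ *and* $\|x^\beta D^\alpha u\|_\infty\le C_{\alpha,\mu}W_\mu(|\beta|)$.
5. $\|x^\beta D^\alpha u\|_\infty\le C_{\lambda,\mu}W_\lambda(|\alpha|)W_\mu(|\beta|)$.
6. $\|x^\beta D^\alpha u\|_\infty\le C_\lambda W_\lambda(|\alpha+\beta|)$.
7. $\|e^{\mu\omega}D^\alpha u\|_\infty\le C_{\lambda,\mu}W_\lambda(|\alpha|)$.

*The corresponding systems of seminorms are equivalent.*

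Condition (1) defines the Fréchet space $\mathcal S_\omega$ of Björck [Bj]. The equivalence of (1)–(6) is [BJO, Theorem 4.8]. We add the familiar variant (7) for later use.

### The regularity theorem

An operator $B$ on the dual $\mathcal S'_\omega$ is *$\omega$-regular* if $u\in\mathcal S_\omega'$ and $Bu\in\mathcal S_\omega$ imply $u\in\mathcal S_\omega$.

Let $n=2$, and let $M_1,M_2$ denote multiplication by the coordinates. Let $P$ be a real polynomial, and let $q$ be a complex polynomial with no zero in $\mathbb R^2$. Define
$$
\operatorname{Wig}w(x,y)=\int e^{-ity}w\Big(x+\frac t2,x-\frac t2\Big)dt,\qquad
Q=e^{-iP(D)}\operatorname{Wig},\qquad Q_1=q(D)Q.
$$
The maps $Q,Q_1$ are the Cohen class transforms $Q^{(\sigma)},Q^{(\sigma_1)}$ of [BJO]. Put $P_j=(\partial_jP)(D)$ and $A=q(D_1+D_2,M_2-M_1)$. For a differential operator $B=B(M_1,M_2,D_1,D_2)$ with polynomial coefficients, put
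$$
\widetilde B=B\big(M_1-\tfrac12D_2-P_1,\ M_1+\tfrac12D_2-P_1,\ \tfrac12D_1+M_2-P_2,\ \tfrac12D_1-M_2+P_2\big).
$$
Consider the following assertion.

> **(T)** For every such $B$, one has $Q_1B=\widetilde{AB}\,Q$ on $\mathcal S'_\omega$, and $B$ is $\omega$-regular if and only if $\widetilde{AB}$ is.

Theorem 3.9 of [BJO] is (T) for $\omega(t)=\log(1+t)$, where $\mathcal S_\omega=\mathcal S$. Theorem 4.15 there asserts (T) for all their weights and all $P,q$.

**Theorem B.** *Let $\omega$ be a weight, and consider the condition*
$$
\omega(t^2)=O(\omega(t))\quad(t\to\infty).\tag{$*$}
$$

- **(i)** *If $(*)$ holds, then (T) holds for all $P$ and $q$.*
- **(ii)** *For every $\omega$, (T) holds if $\deg P\le2$ and $q$ has no zero in some tube $\{\zeta\in\mathbb C^2:|\operatorname{Im}\zeta|<\delta\}$, $\delta>0$.*
- **(iii)** *If $(*)$ fails, the regularity equivalence in (T) fails for $P=0$, $q=1+i\xi\eta^2$ and $B=I$.*
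- **(iv)** *It can also fail with $q=1$: take $\omega(t)=\sqrt t$, $P=-\xi\eta/2-\xi^3/3$ and $B=M_1-i$.*

Thus Theorem 4.15 of [BJO] cannot be proved as stated, and (i) proves it for every weight for which it is true. Condition $(*)$ holds, for example, for $\omega(t)=(\log(1+t))^s$ with $s\ge1$.

### Earlier proofs, and what is new

The equivalence of (1)–(3) goes back to Chung–Kim–Lee [CKL] and Gröchenig–Zimmermann [GZ]. Debrouwere–Neyt–Vindas [DNV] prove it under weaker hypotheses, following [GZ]. The proofs of the full characterization in [BJO], and of its anisotropic version in Mele–Oliaro [MO], have four stages:

1. obtain (1) from (3) by the mapping and inversion theorems for the short-time Fourier transform;
2. obtain (4) by a Leibniz expansion;
3. pass to $L^2$ and combine the two halves of (4) by the integration by parts of Chung–Chung–Kim [CCK];
4. return to $L^\infty$ by Sobolev's inequality and another Leibniz expansion.

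Proposition 1 below replaces all four stages and leads directly from (3) to (6). The resulting proof of Theorem A needs no Leibniz expansion, $L^2$ estimate, Sobolev embedding or window in $\mathcal S_\omega$.

Estimating a localized Fourier transform in two ways is an idea from [GZ]. Cutoffs depending on the order of differentiation are due to Ehrenpreis; see [H, §§1.4, 8.4]. The simplification comes from combining the two. The window equals $1$ near the point considered, so it contributes no derivative terms.

In Theorem B, the intertwining idea comes from [BO] and [BJO]. The gap in [BJO] is in the proof of Proposition 4.14. It assumes that all derivatives of $(qe^{-iP})^{\pm1}$ obey a single polynomial bound, which is false in general. For $\omega(t)=t^{1/s}$, $s>1$, Arias Junior and Wahlberg [AW] proved that $e^{iP}$ preserves $\mathcal S_\omega(\mathbb R)$ when $\deg P=2$, and does not when $\deg P\ge3$. To my knowledge, the counterexamples to the regularity statement itself, and the criterion $(*)$ for it, are new.

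The proofs below use no result from these papers.

## 2. Proof of Theorem A

**Proposition 1.** *Let $u\in\mathcal S(\mathbb R^n)$ and $N=|\alpha|+|\beta|+n+1$. Then*
$$
\|x^\beta D^\alpha u\|_\infty\le C_n\int(N+3+|y|)^N\big(|u(y)|+|\hat u(y)|\big)\,dy.
$$

*Proof.* In this proof we use the maximum norm on $\mathbb R^n$, which only decreases the integral. Call the integral $J$.

Let $\chi$ be the indicator function of $[-2,2]^n$ convolved $N$ times with the uniform probability density on $[-1/N,1/N]^n$. Then $0\le\chi\le1$, $\chi(y)=1$ for $|y|<1$, and $\chi(y)=0$ for $|y|>3$. The density has Fourier transform $\prod_j\frac{\sin(\xi_j/N)}{\xi_j/N}$, so
$$
|\hat\chi(\xi)|\le4^n\min(1,N/|\xi|)^N.
$$

Fix $x$ and put $v(y)=u(y)\chi(y-x)$. On the support of $v$ we have $\langle x\rangle\le3+|y|$. Hence
$$
\langle x\rangle^N|\hat v(\xi)|\le\int(3+|y|)^N|u(y)|\,dy\le J.
$$
Also $|\hat v|\le(2\pi)^{-n}|\hat u|*|\hat\chi|$, and the triangle inequality gives $\langle\xi\rangle\min(1,N/|\xi-\eta|)\le1+|\eta|+N$. Hence
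$$
\langle\xi\rangle^N|\hat v(\xi)|\le\int(N+1+|\eta|)^N|\hat u(\eta)|\,d\eta\le J.
$$
Using the larger of $\langle x\rangle$ and $\langle\xi\rangle$, we get $|x^\beta\xi^\alpha\hat v(\xi)|\le J\langle\xi\rangle^{-n-1}$. Since $v=u$ near $x$, Fourier inversion gives
$$
|x^\beta D^\alpha u(x)|=(2\pi)^{-n}\Big|\int x^\beta\xi^\alpha\hat v(\xi)e^{ix\cdot\xi}d\xi\Big|\le C_nJ.\qquad\square
$$

It remains to translate between powers and weights. By (α) and (γ), for each $K\ge1$ and all $s,t\ge0$,
$$
\omega(K(s+t))\le C_K(1+\omega(s)+\omega(t)),\qquad t^K\le C_Ke^{(K/b)\omega(t)}.\tag{2.1}
$$
Part (b) of the next lemma is the usual convex duality, as in [BMT]. The case $d>1$ of part (a) is needed only for Theorem B.

**Lemma 2.**

**(a)** *Let $d=1$, or let $d\ge1$ and assume $(*)$. For all $K\ge1$ and $\lambda>0$ there are $C,\mu$ such that*
$$
\big(K(\langle x\rangle+k)^d\big)^{k+K}\le C\,W_\lambda(k)e^{\mu\omega(x)}\qquad(x\in\mathbb R^n,\ k\in\mathbb N_0).
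$$

**(b)** *For every $\mu>0$ there are $C,\lambda$ with the following property. If $|x_j^kf(x)|\le2^kW_\lambda(k)$ for all $x,j,k$, then $|f|\le Ce^{-\mu\omega}$.*

*Proof.* (a) Put $s=2K(\langle x\rangle+k)^d$. The left side is at most
$$
2^{-k}s^ks^K\le C\,2^{-k}W_\lambda(k)e^{(\lambda+K/b)\omega(s)}.
$$
By (2.1), and by iterating $(*)$ if $d>1$, the exponent is at most $\mu(1+\omega(x)+\omega(k))$ for some $\mu$. By (β), $2^{-k}e^{\mu\omega(k)}$ is bounded.

(b) Put $t=\max(1,|x_1|/2,\dots,|x_n|/2)$. Then $|f(x)|\le t^{-k}W_\lambda(k)$ for every $k$; when $t=1$, use $W_\lambda(0)\le W_\lambda(k)$. Let $s\ge0$ be the right derivative of $\lambda\varphi$ at $\log t$. By convexity, $r^se^{-\lambda\omega(r)}$ is maximal at $r=t$. For $k=\lfloor s\rfloor$ we therefore have $W_\lambda(k)\le t^se^{-\lambda\omega(t)}$, and so
$$
|f(x)|\le te^{-\lambda\omega(t)}.
$$
Since $|x|\le2\sqrt n\,t$, the claim follows from (2.1) for large $\lambda$. $\square$

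*Proof of Theorem A.*

**(3)⇒(6).** Let $k=|\alpha+\beta|$. By Lemma 2(a) with $d=1$ and $K=2n+4$, the integrand in Proposition 1 is at most $Cp_\mu(u)W_\lambda(k)\langle y\rangle^{-n-1}$. Integrate.

**(6)⇒(5).** The supremum formula gives $W_{\lambda+\mu}(k+l)\le W_\lambda(k)W_\mu(l)$.

**(5)⇒(4).** For fixed $\beta$, choose $\mu$ with $W_\mu(|\beta|)<\infty$. For fixed $\alpha$, choose $\lambda$ with $W_\lambda(|\alpha|)<\infty$.

**(4)⇒(3).** The second bound in (4) gives $|x_j^ku|\le C_\lambda W_\lambda(k)$. The first, used for $|\beta|\le n+1$, gives $|\xi_j^k\hat u|\le\|D_j^ku\|_{L^1}\le C_\lambda W_\lambda(k)$. Apply Lemma 2(b).

**(5)⇔(7).** Given (5), apply Lemma 2(b) to a constant multiple of $D^\alpha u/W_\lambda(|\alpha|)$. For the converse use $|x^\beta|\le C_\mu W_\mu(|\beta|)e^{\mu\omega(x)}$.

**(1)⇔(3)⇔(2).** Condition (3) is invariant under the Fourier transform. It therefore gives (7) for both $u$ and $\hat u$, and hence (1). It gives (2) by (2.1). For the converses take $\alpha=0$.

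Each step bounds a seminorm in its conclusion by a constant times finitely many seminorms in its hypothesis. So the systems are equivalent. $\square$

## 3. Proof of Theorem B (i) and (ii)

From now on $n=2$. An *automorphism* is a continuous linear bijection with continuous inverse.

**Lemma 3.** *Invertible linear changes of variables, the Fourier transform, and the partial Fourier transform $\mathcal F_2$ in the second variable are automorphisms of $\mathcal S_\omega$.*

*Proof.* Use the norms $p_\mu$. The first two assertions follow from (2.1) and Fourier inversion. For the third,
$$
|\mathcal F_2u(x,\eta)|\le\min\Big(\int|u(x,y)|\,dy,\int|\hat u(\xi,\eta)|\,d\xi\Big)
\le Cp_{\mu+2/b}(u)\,e^{-\mu\omega(\max(|x|,|\eta|))}.
$$
The same estimate applies to $\widehat{\mathcal F_2u}=\mathcal F_2\hat u$, so $\mathcal F_2$ is continuous by (2.1). Its inverse is a multiple of $\mathcal F_2$ composed with a reflection. $\square$

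The next fact is classical; see [H, Appendix A.2]. In two variables it has a short direct proof.

**Lemma 4.** *If a polynomial $q$ has no zero in $\mathbb R^2$, then $|q(x)|\ge c\langle x\rangle^{-M}$ for some $c,M>0$.*

*Proof.* Let $f=|q|^2$. The four sides of a square are treated alike, so it suffices to bound $v(R)=\min_{|\eta|\le R}f(R,\eta)>0$ from below for large $R$.

If the minimum is attained at an endpoint, then $(R,v(R))$ is a zero of one of the polynomials $f(R,\pm R)-v$. Otherwise $\partial_\eta f\not\equiv0$, and $(R,v(R))$ is a zero of the resultant in $\eta$ of $f(R,\eta)-v$ and $\partial_\eta f(R,\eta)$. This resultant is not identically zero, because $f-v$ is irreducible and does not divide $\partial_\eta f$.

Taking the product, we get a fixed polynomial $H\ne0$ with $H(R,v(R))=0$. After dividing by a power of $v$, we may assume $H(R,0)\not\equiv0$. For large $R$ with $v(R)\le1$,
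$$
c\le|H(R,0)|=|H(R,0)-H(R,v(R))|\le CR^Mv(R).\qquad\square
$$

**Lemma 5.** *Under the hypotheses of (i) or (ii), multiplication by $m$ is continuous on $\mathcal S_\omega$ if $m$ is a polynomial, $e^{\pm iP}$, or $1/q$.*

*Proof.* We first show that, for some $K$ and $d$, with $d=1$ in case (ii),
$$
|D_j^km(x)|\le\big(K(\langle x\rangle+k)^d\big)^{k+K}.\tag{3.1}
$$
For $k=0$ this is clear from Lemma 4. For $k\ge1$ use Cauchy's estimate
$$
|D_j^km(x)|\le(k/r)^k\max_{|z|\le r}|m(x+ze_j)|
$$
with the following radii.

- For a polynomial, take $r=1$.
- In case (i), take $r=\varepsilon\langle x\rangle^{-\theta}$ with $\varepsilon$ small and $\theta$ large. The gradients of $P$ and $q$ grow polynomially. So on the disc, $P$ differs from $P(x)$ by at most $1$, and by Lemma 4, $q$ differs from $q(x)$ by at most $|q(x)|/2$. Thus $|m|\le C\langle x\rangle^M$ there, and (3.1) holds with $d=\theta+1$.
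- In case (ii), for $m=e^{\pm iP}$, take $r=k/(\langle x\rangle+k)$. On the disc, $|\operatorname{Im}P|\le C\langle x\rangle r\le Ck$.
- In case (ii), for $m=1/q$, take $r=\delta/2$. The zeros $z_l$ of $z\mapsto q(x+ze_j)$ satisfy $|z_l|\ge\delta$. So on the disc, $|q(x+ze_j)|=|q(x)|\prod_l|1-z/z_l|\ge2^{-\deg q}|q(x)|$. Apply Lemma 4.

This proves (3.1). In particular $mu\in\mathcal S$ for $u\in\mathcal S_\omega$, and $mu$ has the decay required in (3).

For $\widehat{mu}$ we use the standard multiplier argument (compare [AM]). Given $\lambda$, Lemma 2(a) yields $|D_j^km|\le CW_\lambda(k)e^{\mu\omega}$. Also $W_\lambda(l)W_\lambda(k-l)\le W_\lambda(k)$, as one sees by taking the larger of the two variables in the suprema. Leibniz's rule and (7), with $\mu+3/b$ in place of $\mu$, now give
$$
|\xi_j^k\,\widehat{mu}(\xi)|\le\|D_j^k(mu)\|_{L^1}\le Cp_\nu(u)\,2^kW_\lambda(k),
$$
with $C,\nu$ independent of $u$ and $k$. Lemma 2(b) finishes the proof. $\square$

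*Proof of (i) and (ii).* The map $\operatorname{Wig}$ is a linear change of variables followed by $\mathcal F_2$. Hence $Q$, $Q_1$, their inverses, and the transposes of all four are products of operators from Lemmas 3 and 5. So $Q$ and $Q_1$ are automorphisms of $\mathcal S_\omega$ that extend to automorphisms of $\mathcal S'_\omega$.

By the chain rule and the usual rules for $\mathcal F_2$, the conjugation $X\mapsto\operatorname{Wig}X\operatorname{Wig}^{-1}$ sends
$$
(M_1,M_2,D_1,D_2)\ \longmapsto\ \big(M_1-\tfrac12D_2,\ M_1+\tfrac12D_2,\ \tfrac12D_1+M_2,\ \tfrac12D_1-M_2\big).
$$
Conjugation by $e^{-iP(D)}$ fixes $D_j$ and sends $M_j$ to $M_j-P_j$, because $e^{-iP}(i\partial_j)e^{iP}=i\partial_j-\partial_jP$. Therefore $QBQ^{-1}=\widetilde B$ for every $B$. In particular $QAQ^{-1}=q(D)$, and
$$
\widetilde{AB}=q(D)\widetilde B=Q_1BQ^{-1}.\tag{3.2}
$$
These identities hold on $\mathcal S_\omega$ and pass to $\mathcal S'_\omega$ by transposition.

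Composing an operator on either side with a bijection of $\mathcal S'_\omega$ that maps $\mathcal S_\omega$ onto itself does not affect $\omega$-regularity. This proves (T). $\square$

The choice $\omega(t)=\log(1+t)$ gives the Schwartz space theorem for all $P$ and $q$. It also shows that the first equality in (3.2) is an identity of differential operators, so it is valid whatever the weight.

## 4. Proof of Theorem B (iii) and (iv)

By Theorem A and (β), $\mathcal S_\omega$ contains all translates and modulations of a Gaussian. A continuous function that is $O(e^{C\omega})$ defines an element of $\mathcal S'_\omega$, and testing against modulated Gaussians shows that this element determines the function.

*Proof of (iii).* The polynomial $q=1+i\xi\eta^2$ has no real zero, and $B=I$ is $\omega$-regular. We have $\widetilde{AB}=q(D)$ and
$$
\mathcal F_2\,q(D)\,\mathcal F_2^{-1}=1+\eta^2\partial_x.
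$$
By Lemma 3, it suffices to show that this last operator is not $\omega$-regular.

Since $(*)$ fails, there are $t_j\ge1$ with $t_j\to\infty$, $\omega(t_j)\ge1$ and $\omega(t_j^2)\ge j\,\omega(t_j)$. Put
$$
g_j(x,\eta)=e^{-x^2-(\eta-t_j)^2},\qquad f=\sum_{j\ge1}e^{-\omega(t_j^2)}g_j.
$$
The function $|\hat g_j|$ does not depend on $j$, so (2.1) gives $p_\lambda(g_j)\le C_\lambda e^{C_\lambda\omega(t_j)}$. The $j$th term of the series thus has norm at most $C_\lambda e^{C_\lambda-j}$ for $j>C_\lambda$. Hence $f\in\mathcal S_\omega$.

The bounded smooth function
$$
v(x,\eta)=\int_0^\infty e^{-s}f(x-s\eta^2,\eta)\,ds
$$
satisfies $(1+\eta^2\partial_x)v=f$, by integration by parts in $s$. All terms of $f$ are positive. Keeping only the $j$th term and the interval $1-t_j^{-2}\le s\le1$, we get
$$
v(t_j^2,t_j)\ge e^{-2}\,t_j^{-2}\,e^{-\omega(t_j^2)}.
$$
If $v$ belonged to $\mathcal S_\omega$, then (γ) would give
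$$
v(t_j^2,t_j)\le Ce^{-(1+2/b)\omega(t_j^2)}\le C't_j^{-4}e^{-\omega(t_j^2)}.
$$
These bounds are incompatible as $j\to\infty$. $\square$

*Proof of (iv).* The polynomial $x-i$ has no zero with $|\operatorname{Im}x|<1$. By case (ii) of Lemma 5, $B=M_1-i$ is an automorphism of both $\mathcal S_\omega$ and $\mathcal S'_\omega$. So it is $\omega$-regular.

Here $A=I$ and $P_1=-\frac12D_2-D_1^2$, so
$$
\widetilde{AB}=x-i-\partial_x^2.
$$
This operator annihilates $u(x,y)=\operatorname{Ai}(x-i)$, where $\operatorname{Ai}$ is the Airy function. For every $h>0$,
$$
\operatorname{Ai}(z)=\frac1{2\pi}\int_{\operatorname{Im}\zeta=h}e^{i\zeta^3/3+iz\zeta}\,d\zeta.
$$
Taking absolute values gives
$$
|\operatorname{Ai}(x-i)|\le\frac{e^{h^3/3-xh}}{2\pi}\int e^{-hs^2+s}\,ds
=\frac{e^{h^3/3-xh+1/(4h)}}{2\sqrt{\pi h}}.
$$
With $h=\langle x\rangle^{-1/2}$ we obtain $|u|\le Ce^{2\sqrt{|x|}}$. By the differential equation, $\partial_x^2u$ and $\partial_xu$ are $O(e^{3\sqrt{|x|}})$.

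For $\omega(t)=\sqrt t$ it follows that $u\in\mathcal S'_\omega$ and, integrating by parts, that $\widetilde{AB}\,u=0$ in $\mathcal S'_\omega$. But $u$ is nonzero and independent of $y$, so $u\notin\mathcal S_\omega$. $\square$

This operator is also a counterexample to the $\mathcal S_\omega$ assertion in [BJO, Example 5.3]. The Schwartz space assertion there is unaffected.

## References

[AM] A. A. Albanese, C. Mele, *Multipliers on $\mathcal S_\omega(\mathbb R^N)$*, arXiv:2011.03961.

[AW] A. Arias Junior, P. Wahlberg, *Polynomially oscillatory multipliers on Gelfand–Shilov spaces*, arXiv:2412.13642.

[Bj] G. Björck, *Linear partial differential operators and generalized distributions*, Ark. Mat. 6 (1966), 351–407.

[BJO] C. Boiti, D. Jornet, A. Oliaro, *Regularity of partial differential operators in ultradifferentiable spaces and Wigner type transforms*, J. Math. Anal. Appl. 446 (2017), 920–944; arXiv:1607.04095.

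[BMT] R. W. Braun, R. Meise, B. A. Taylor, *Ultradifferentiable functions and Fourier analysis*, Results Math. 17 (1990), 206–237.

[BO] E. Buzano, A. Oliaro, *Regularity of a class of differential operators*, arXiv:1206.3455.

[CCK] J. Chung, S.-Y. Chung, D. Kim, *Characterizations of the Gelfand–Shilov spaces via Fourier transforms*, Proc. Amer. Math. Soc. 124 (1996), 2101–2108.

[CKL] S.-Y. Chung, D. Kim, S. Lee, *Characterization for Beurling–Björck space and Schwartz space*, Proc. Amer. Math. Soc. 125 (1997), 3229–3234.

[DNV] A. Debrouwere, L. Neyt, J. Vindas, *Characterization of nuclearity for Beurling–Björck spaces*, arXiv:1908.10886.

[GZ] K. Gröchenig, G. Zimmermann, *Spaces of test functions via the STFT*, J. Funct. Spaces Appl. 2 (2004), 25–53.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I, II*, Springer, 1983.

[MO] C. Mele, A. Oliaro, *Regularity of global solutions of partial differential equations in non isotropic ultradifferentiable spaces via time-frequency methods*, J. Differential Equations (2021), doi:10.1016/j.jde.2021.03.034; arXiv:2011.11982.
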